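# Online packet routing on a line: the distributed competitive ratio is Θ(log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Packets arrive online at the nodes of a directed $n$-node line with bounded buffers, and the goal is to deliver as many as possible. The best known distributed algorithm was $\tilde O(\sqrt n)$-competitive, and a constant ratio had not been ruled out. We prove that the distributed competitive ratio is $\Theta(\log n)$. The algorithm is deterministic and sends no control messages, while the lower bound allows shared randomness and unbounded messages. We also prove that centralized algorithms have ratio $\Omega(\log n/\log\log n)$, and that this is tight for a single destination.

## 1. Introduction

### Model

The nodes are $0,\dots,n-1$, with a link from each $v$ to $v+1$. A packet is injected at a source node and has a destination to the right of its source.

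In step $t$, node $v$ holds the packets it stored in step $t-1$, those that $v-1$ forwarded in step $t-1$, and those just injected. Packets with destination $v$ are delivered. Of the others, $v$ forwards at most $c$, stores at most $B$, and drops the rest. Here $B,c\ge1$.

This is the Competitive Network Throughput model of Aiello, Kushilevitz, Ostrovsky and Rosén [1], as formulated in [7, 8, 9].

An algorithm is $R$-competitive if, on every input, the numbers of delivered packets satisfy $\mathrm{OPT}\le R\cdot\mathbb E[\mathrm{ALG}]+\text{const}$. Our upper bounds need no additive constant, and our lower bounds allow one.

We distinguish three classes of algorithms by what the action of $v$ in step $t$ may depend on, besides shared random bits:

- **Centralized:** all injections up to step $t$.
- **Local:** the injections at $(v',t')$ with $|v-v'|\le t-t'$. This allows arbitrary messages that travel one hop per step in either direction.
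- **Distributed:** as for local, but only with $v'\le v$. Information travels along the links.

### Previous results

Aiello et al. [1] proved that the distributed rule Nearest-to-Go is $O(n^{2/3})$-competitive and that greedy rules have ratio $\Omega(\sqrt n)$. Angelov, Khanna and Kunal [2] improved the upper bound to $\tilde O(\sqrt n)$. To my knowledge, this remained the best distributed bound.

For centralized randomized algorithms, the ratio fell from $O(\log^3n)$ [2] to $O(\log^2n)$ (Azar and Zachut [4]) and then to $O(\log n)$ (Even and Medina [7]). Even, Medina and Patt-Shamir [8] obtained $O(\log n)$ deterministically for $B,c\ge5$. The deterministic polylogarithmic bounds in [7, 8] all require $c\ge3$. For a single destination, $O(\log n)$ is due to [4].

I know of no earlier superconstant lower bound for unrestricted algorithms in this model. The deterministic $\Omega(n)$ bound in [2, 4] concerns $B=1$ in a different node model. The logarithmic bounds in [6, 13] concern the buffer space needed to lose no packets, rather than throughput.

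Even and Medina [7] point out the gap between upper and lower bounds, even for centralized algorithms. Even, Medina and Rosén [9] write that "even the question whether or not there exists a constant competitive online distributed algorithm for that problem on the line network remains unanswered".

### New results

**Theorem 1.** For $B\ge2$ there is a deterministic distributed algorithm with ratio at most
$$6(\lceil\log_2n\rceil+1)(7+10c/B).$$
A node uses only $n,B,c$, its index, the step number, and the packets it holds. For $B=1$, one shared random bit gives twice this ratio.

**Theorem 2.** For all $c\le B$, every randomized distributed algorithm has ratio $\Omega(\log n)$. For all $B,c$, every randomized local algorithm has ratio $\Omega\big(\frac{\min(B,c)}{B+c}\log n\big)$.

**Theorem 3.** Every randomized centralized algorithm has ratio $\Omega\big(\frac{B}{B+c}\cdot\frac{\log n}{\log\log n}\big)$.

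Both lower bounds hold even if all packets have destination $n-1$.

**Theorem 4.** If $B\ge2$, $c\le B$, and all packets have destination $n-1$, there is a deterministic centralized algorithm with ratio $O(\log n/\log\log n)$.

All hidden constants are absolute. Thus the distributed ratio is $\Theta(\log n)$ for every fixed $B,c$, and uniformly over $c\le B$. The latter range includes the classical case $c=1$. For centralized algorithms with many destinations, a gap of $\log\log n$ remains.

### The idea and its sources

The starting point is the TrustGreedy algorithm of Boyar, Favrholdt, Kamali and Larsen [5] for interval scheduling with predictions. It keeps a plan, and a new interval may take over a place in the plan only if the occupant ends no earlier. The analysis uses right endpoints to split the optimum into two parts. One is charged to the algorithm, and the other is a feasible solution that is bounded separately.

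We use no predictions. Our plan is a fixed timetable of buffer and link slots, and packets take over slots by the same rule. The separately bounded part of the optimum is a set of packets crossing one cut. We prove the charging inequality for every right endpoint at once, so it composes through a hierarchy with no further loss.

Earliest-end replacement itself is classical [10] and also appears in the detailed routing of [7]. The space–time grid and its tilings are standard [4, 7, 8]. Time-sharing between levels appears in [12].

The lower bounds adapt the scale-by-scale occupancy argument of [5, Theorem 6], which goes back to [3]. That argument needs irrevocable occupancy, whereas our algorithms may move and drop packets. Theorem 4 uses the odd–even rule from gradient clock synchronization [11] and downhill forwarding [6, 13].

## 2. The distributed algorithm

Say that step $t$ at node $v$ lies in **column** $t-v$. A forwarded packet stays in its column, and a stored packet moves to the next column.

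**Cut bound.** Consider the packets injected in a rectangle of $a$ consecutive columns and $b$ consecutive nodes, with destinations beyond its last node. Any schedule delivers at most $ac+bB$ of them. Indeed, each must be forwarded from the last node or stored in the last column.

We cover the grid by a quadtree of boxes. Each box gathers the packets of its four children in buffers downstream, keeps those that end earliest, and sends them to its parent. Different levels use different residues of nodes and columns.

### The timetable

Put
$$u=\max(1,\lfloor B/3\rfloor),\qquad \tau=\lceil u/c\rceil,\qquad J=\lceil\log_2n\rceil,\qquad K=6(J+1).$$
On first reading, take $B=2$ and $c=1$, so that $u=\tau=1$. We extend the line by dummy nodes beyond $n-1$, which no packet reaches.

**Train** $z\in\mathbb Z$ consists of the columns $z\tau,\dots,z\tau+\tau-1$, called its **cars**. Give the cars integer capacities between $1$ and $c$ that sum to $u$. Trains pass every node in increasing order of $z$.

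**Segment** $i$ consists of nodes $iK,\dots,iK+K-1$. **Period** $e$ consists of trains $eK,\dots,eK+K-1$.

A **box** of level $j$ is a triple $Q=(j,i,e)$ with $0\le j\le J$, $i\ge0$ and $e\in\mathbb Z$. If $j<J$, its parent is $Q^+=(j+1,\lfloor i/2\rfloor,\lfloor e/2\rfloor)$. For $0\le r<2^j$ define
$$z(Q,r)=\big((e+2)2^j+r\big)K+6j+(i\bmod6),$$
$$y(Q,r)=\big((i+2)2^j+r\big)K+4j+2(e\bmod2).$$

If $j\ge1$, box $Q$ has a **shelf** of $u$ buffer slots at each node $y(Q,r)$. If $j=0$, it instead has an **inbox** of $u$ slots at every node of segment $i$.

For $j<J$, **trip** $(Q,r)$ uses train $z(Q,r)$. It starts at $y(Q,r)$ if $j\ge1$, and at node $iK$ if $j=0$. It ends at the last shelf of $Q^+$.

The shelves of $Q^+$ lie in segments $[(i+3)2^j,(i+6)2^j)$. Hence the trip passes all of them, and it stays within segments $[i2^j,(i+6)2^j)$.

### The rules

To **exchange from $Y$ into $X$**, pool the packets of the two containers. Fill $X$ as far as possible, taking smallest destinations first, and return the rest to $Y$. The number of packets in $Y$ does not increase.

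In every step, packets at their destination are removed first. Then the following rules apply.

1. **Collect.** An inbox of a level-0 box $Q$ is open during the $K\tau$ columns that end with the first car of train $z(Q,0)$. Newly injected packets are exchanged into the open inbox of their node, and the rest are dropped.
2. **Sweep.** When a car of trip $(Q,0)$ passes an inbox of $Q$, exchange from the inbox into the car. After the last car, drop what remains in the inbox.
3. **Shelve.** When a car of a trip of $Q$ passes a shelf of $Q^+$, exchange from the car into the shelf. After the last shelf, drop what remains in the car.
4. **Depart.** For $j\ge1$, trip $(Q,r)$ starts by loading the entire shelf at $y(Q,r)$.

Packets in cars are forwarded. Packets in inboxes and shelves are stored. Every node has exactly one open inbox in each step, and can apply the rules from its index and the step number.

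**Lemma 1.** For $B\ge2$, the rules respect all capacities.

*Proof.* The number $z(Q,r)$ determines $j$, $e$, $r$ and $i\bmod 6$. Two trips on the same train therefore have values of $i$ that differ by a nonzero multiple of $6$, so they use disjoint segments. This handles the links.

The node $y(Q,r)$ determines $j$, $i$, $r$ and $e\bmod2$. The shelf is filled during periods $[(e+1)2^j,(e+2)2^j)$ and emptied before period $(e+3)2^j$. Its next user, $(j,i,e+2)$, starts no earlier than that period. So each node needs only one shelf.

If $\tau=1$, an inbox is emptied before the next one opens, so $2u\le B$ slots suffice. If $\tau>1$, at most two inboxes coexist. In that case $u\ge2$, so $3u\le B$. ∎

### Analysis

We group the places where packets can be dropped into a forest of **filters**. Each filter has a capacity and a top node.

| Filter | Children | Capacity | Top |
|---|---|---|---|
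| Collection at node $v$ for a level-0 box | none | $u$ | $v$ |
| Sweep at $v$ for that box | its collection at $v$, and its sweep at $v-1$ if there is one | $u$ | $v$ |
| All shelving into a box $(j,i,e)$, $j\ge1$ | the last filter of each child box | $u2^j$ | $(i+1)2^jK-1$ |

The last filter of a level-0 box is its sweep at the last node of its segment. A higher box has only one filter. Each packet climbs the forest until it is dropped or delivered. The shelves of level $J$ lie beyond node $n-1$, so every packet that is never dropped is delivered.

The **catchment** of a filter $F$ is the set of packets injected at the leaves of its subtree. If $F$ belongs to a box of level $j$, these injections lie in at most $2^jK$ consecutive nodes ending at $\operatorname{top}(F)$. They also lie in at most $(2^jK+5)\tau\le2^{j+1}K\tau$ consecutive columns.

Put $\gamma=K(7+10c/B)$. We have $B\le5u$ and $\tau c\le u+c$. By the cut bound, any schedule delivers at most
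$$2^jK(B+2\tau c)\le\gamma\operatorname{cap}(F)\tag{1}$$
packets of the catchment whose destinations exceed $\operatorname{top}(F)$.

**Lemma 2.** Suppose $F$ drops a packet with destination at most $d$. Then that destination exceeds $\operatorname{top}(F)$. Moreover, at least $\operatorname{cap}(F)$ packets with destinations in $(\operatorname{top}(F),d]$ pass through $F$ without being dropped by it.

*Proof.* Call a packet *early* if its destination is at most $d$. In an exchange from $Y$ into $X$, the number of early packets does not decrease in $X$ and does not increase in $Y$. If $Y$ retains an early packet, then $X$ is full of early packets.

If a collection drops an early packet, its inbox is full of early packets. It stays so until the sweep.

If a sweep drops an early packet, the inbox retained an early packet after every car. So every car left full of early packets.

If shelving drops an early packet, the car concerned retained an early packet after every shelf. So every shelf was then full of early packets, and it stays so until departure.

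In each case we have found $\operatorname{cap}(F)$ early packets. They and the dropped packet were all undelivered at nodes at or beyond $\operatorname{top}(F)$. Their destinations therefore exceed $\operatorname{top}(F)$. ∎

Fix an optimal schedule, and consider the packets in the catchment of $F$ with destination at most $d$. Let $O_F(d)$ count those that the optimum delivers. Let $A_F(d)$ count those that neither $F$ nor any descendant of $F$ drops.

**Lemma 3.** $O_F(d)\le\gamma A_F(d)$ for all $F$ and $d$.

*Proof.* We use induction from the leaves.

Suppose first that $F$ drops no packet with destination at most $d$. If $F$ is a leaf, then $O_F(d)\le A_F(d)$. Otherwise both quantities are sums over the children, and induction applies.

In the remaining case, put $d_0=\operatorname{top}(F)$. By Lemma 2, the first case applies to $d_0$. Using (1), the first case, and Lemma 2 in turn,
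$$O_F(d)\le O_F(d_0)+\gamma\operatorname{cap}(F)\le\gamma\big(A_F(d_0)+\operatorname{cap}(F)\big)\le\gamma A_F(d).\qquad∎$$

**Proof of Theorem 1.** Summing Lemma 3 over the roots with $d=n-1$ gives $\mathrm{OPT}\le\gamma\,\mathrm{ALG}$.

Now let $B=1$, so that $u=\tau=1$. All shelves lie at even nodes. Choose a random bit $\beta$ and move every shelf $\beta$ nodes to the right, which keeps it in its segment. Nodes of parity $\beta$ reject all injections, and the other nodes use their single slot as an inbox. The analysis applies to the remaining input, which in expectation contains half of the optimum's packets. ∎

## 3. Tools for the lower bounds

From now on all packets have destination $n-1$. Put $D=B+c$. A **burst** injects $D$ packets at one node in one step.

We construct random inputs made of bursts. By Yao's principle, we may fix the algorithm's random bits.

### Tokens

We replace packets, which can be dropped, by tokens, which cannot. Initially there are no tokens. A burst creates just enough tokens to bring the count at its node up to $D$.

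Suppose a node has $q\le D$ tokens, and the algorithm forwards $f$ packets from it. Then the node forwards $\max(f,q-B)$ tokens and stores the rest. Tokens that reach $n-1$ stay there.

By induction on time, every node forwards at most $c$ tokens and stores at most $B$. It also forwards and stores at least as many tokens as packets. Hence **ALG is at most the number of tokens created**.

For $v<n-1$, let $\mathrm{hole}_\sigma(v,t)$ be $D$ minus the number of tokens at $v$ in step $t$, before injection, on input $\sigma$. A burst at $(v,t)$ creates exactly this many tokens.

The **cone** of a burst at $(v',t')$ is the set $\{(v,t):|v-v'|\le t-t'\}$. For a local algorithm, the token count at $(v,t)$ depends only on the bursts whose cones contain $(v,t)$. This too follows by induction on time.

To overcome an additive constant, repeat independent copies of the random input, spaced far enough apart that their optima add. Keep separate tokens for each copy. Conditioned on the earlier copies, the bounds below apply to the current copy.

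### The offline optimum

A finite set $S\subseteq\{0,\dots,n-2\}\times\mathbb N$ is **$C$-sparse** if every $L\times L$ square of lattice points contains at most $CL$ of its points.

**Lemma 4.** Let $S$ be $C$-sparse with $C\ge1$, and let $0\le\eta<\tau$ be integers. For each $(v,s)\in S$, inject at least $B$ packets at node $v$ in step $t_0+\tau s-\eta v$. Then $\mathrm{OPT}\ge\mu|S|/C$, where $\mu=\min(B,c\tau)$.

*Proof.* Form a flow network on the pairs (node, column), ending $B|S|$ columns after the last injection column. Forward edges have capacity $c$ and store edges have capacity $B$. Node $n-1$ is the sink. A source has an edge of capacity $B$ to each injection point. Integral flows give schedules, so it suffices to bound every cut from below.

Consider a weakly connected component of the grid points on the source side, and suppose it contains an injection point. Let it span $a$ columns and $b$ nodes. In each of its columns, a forward edge leaves the source side. If it reaches the final column, this already gives capacity at least $B|S|$, and we are done.

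Otherwise a store edge also leaves at each of its nodes. The component then contributes at least
$$ac+bB\ge\mu(b+a/\tau).$$
The injection for $(v,s)$ lies in column $t_0+\tau s-(\eta+1)v$. So within the component, the values of $s$ differ by at most $(a-1)/\tau+b-1$. By sparsity, the component contains at most $C(b+a/\tau)$ injection points.

Thus the cut pays at least $\mu/C$ per injection point on the source side. It pays $B\ge\mu/C$ for each of the others. ∎

## 4. The logarithmic lower bound

Put $w_k=7^k$, $T_0=0$ and $T_{k+1}=T_k+2w_k$. Then $T_k<w_k$.

A **level-0 gadget at $(p,t)$** is one burst at node $p$ in step $t$. A **level-$(k+1)$ gadget at $(p,t)$** consists of seven level-$k$ gadgets with independent internal choices. With $w=w_k$, they are:

- a **scout** at $(p+3w,\,t)$;
- six **wall** gadgets at $(p+\xi+rw,\;t+2w)$ for $r=0,\dots,5$, where a single $\xi$ is chosen uniformly from $\{0,\dots,w-1\}$.

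A level-$k$ gadget has $w_k$ bursts, all in steps $[t,t+T_k]$. The tokens created by the scout leave fewer holes for the wall, and a local algorithm cannot move this deficit out of the wall's way in time.

**Gadgets are sealed.** Up to step $t+T_k$, the cones of all bursts of a level-$k$ gadget stay within nodes $[p,p+w_k)$. This follows by induction. The wall gadgets lie inside their parent's interval and end when it ends. The scout ends $2w$ steps earlier, so until the parent ends its cones stay within
$$[p+w,\;p+6w).\tag{2}$$

**Gadgets are 14-sparse.** The level-$j$ subgadgets start at times $t+\sum_{i=j}^{k-1}2\varepsilon_iw_i$, where $\varepsilon_i=0$ for a scout and $\varepsilon_i=1$ for a wall gadget. Distinct start times differ by at least $2w_j$. Two subgadgets with the same start time descend from different wall gadgets of a common ancestor, so their node intervals are disjoint.

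Given $L\le w_k$, take the least $j$ with $w_j\ge L$. An $L\times L$ square meets level-$j$ subgadgets of only one start time, and at most two of those. It therefore contains at most $2w_j\le14L$ bursts. The case $L>w_k$ is trivial.

Define $a_0=1$ and $a_{k+1}=a_k(1-a_k/7)$. Then $1/a_{k+1}\ge1/a_k+1/7$, so $a_k\le7/(k+7)$.

**Lemma 5.** Fix a deterministic local algorithm and a step $t$. Let $(\sigma,p)$ be a random pair, where $\sigma$ is a set of bursts before step $t$ and $0\le p\le n-1-w_k$. Suppose that
$$\mathbb E[\mathrm{hole}_\sigma(p+i,t+s)]=h\qquad\text{for all }0\le i<w_k,\ 0\le s\le T_k.$$
Add to $\sigma$ a level-$k$ gadget at $(p,t)$ whose internal choices are independent of $(\sigma,p)$. Then the gadget creates exactly $a_khw_k$ tokens in expectation.

*Proof.* For $k=0$ this is the definition of a hole. Consider level $k+1$, and put $w=w_k$. By induction, the scout creates $g=a_khw$ tokens in expectation. Let $\sigma'$ be $\sigma$ together with the scout. All bursts of $\sigma'$ precede step $t+2w$.

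Fix $0\le i<w$ and $0\le s\le T_k$. Put $t'=t+2w+s$ and
$$\delta(m)=\mathrm{hole}_\sigma(p+m,t')-\mathrm{hole}_{\sigma'}(p+m,t').$$
By locality and (2), the two runs have equal token counts outside $[p+w,p+6w)$, including at the destination. Tokens are conserved. Hence $\delta$ is supported on $[w,6w)$, and its sum is the number of tokens created by the scout.

Choose $r$ uniformly from $\{0,\dots,5\}$ and put $p'=p+\xi+rw$. The offset $p'-p+i$ is independent of $(\sigma,\sigma',p)$ and uniform on $[i,i+6w)$. This range contains $[w,6w)$ and lies in $[0,7w)$. Therefore
$$\mathbb E[\mathrm{hole}_{\sigma'}(p'+i,t')]=h-\frac g{6w}.$$

The right side does not depend on $i$ or $s$, so induction applies to $(\sigma',p')$. A uniformly chosen wall gadget, played alone after $\sigma'$, creates $a_kw\,(h-g/(6w))$ tokens in expectation.

The six wall gadgets are sealed, simultaneous and disjoint. So each creates the same number of tokens when all six are played together. The expected total is
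$$g+6a_kw\Big(h-\frac g{6w}\Big)=a_khw(7-a_k)=a_{k+1}hw_{k+1}.\qquad∎$$

**Proof of Theorem 2.** Take $k=\lfloor\log_7(n-1)\rfloor$ and play one gadget at $(0,0)$. Lemma 5 with $\sigma=\emptyset$ and $h=D$ gives
$$\mathbb E[\mathrm{ALG}]\le\frac{7Dw_k}{k+7}.$$
Lemma 4 with $\tau=1$ and $\eta=0$ gives $\mathrm{OPT}\ge\min(B,c)\,w_k/14$. This proves the statement about local algorithms.

Now let the algorithm be distributed and let $c\le B$. Put $\tau=\lfloor B/c\rfloor$ and $c'=c\tau\in[B/2,B]$. Define *macro-step* $s$ of node $v$ to be the $\tau$ columns starting at column $\tau(n+s-v)$.

In one macro-step, a node forwards at most $c'$ packets and carries over at most $B$. Packets forwarded by $v$ in its macro-step $s$ reach $v+1$ in its macro-step $s+1$.

Inject only in the first steps of macro-steps. The behaviour of $v$ in macro-step $s$ then depends only on injections $(v',s')$ with $v'\le v$ and $s'-v'\le s-v$. So we obtain a local algorithm for the parameters $(B,c')$.

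Play the gadget in macro-steps, with bursts of size $B+c'\le2B$. Then $\mathbb E[\mathrm{ALG}]\le14Bw_k/(k+7)$. Lemma 4, applied to the original line with $\eta=\tau-1$, gives $\mathrm{OPT}\ge Bw_k/28$. The ratio is at least $(k+7)/392$. ∎

## 5. The centralized lower bound

A centralized algorithm can react everywhere at once. We therefore use gadgets so wide and brief that few tokens can leave them.

Let $k\ge2$ be largest with $k^{4k}\le n-1$. In this section put $M=k^2$ and $w_j=M^{2j}$. Measure time in units of $\tau=\max(1,\lfloor B/c\rfloor)$ steps. Then $c\tau\le D$ and $\min(B,c\tau)\ge B/2$.

The **$j$-block** with index $i$ is the node interval $[iw_j,(i+1)w_j)$. For a union $U$ of $j$-blocks, define $\mathrm{Play}(j,U,s)$ as follows.

- If $j=0$, inject a burst at every node of $U$ at time $s$.
- If $j\ge1$, run rounds $r=0,\dots,M-1$. In round $r$, choose a fresh uniform residue modulo $M$. Let $U_r$ be the union of the $(j-1)$-blocks in $U$ whose indices have that residue. Call $\mathrm{Play}(j-1,U_r,s+rw_{j-1})$.

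A call of level $j\ge1$ lasts at most $Mw_{j-1}=w_j/M$ time units, so rounds do not overlap. Every call makes $|U|$ bursts. The input is $\mathrm{Play}(k,[0,w_k),0)$.

**The input is 24-sparse.** A *$j$-piece* is the part of a level-$j$ call inside one of its $j$-blocks. It has $w_j$ bursts and lies in an aligned $w_j\times w_j$ square. Different $j$-pieces lie in different such squares.

Let $w_j\le L<w_{j+1}$ with $j<k$. An $L\times L$ square meets at most four $(j+1)$-pieces. In each dimension it meets at most $m=\lfloor3L/w_j\rfloor$ aligned intervals of length $w_j$. Within one $(j+1)$-piece it therefore meets at most $\min(m,M)\lceil m/M\rceil\le2m$ of the $j$-pieces. So it contains at most $8mw_j\le24L$ bursts. The case $L\ge w_k$ is trivial.

Define $b_0=1$ and $b_j=1-(1-b_{j-1}/M)^M$. For $0\le b\le1$, the Bonferroni inequalities give
$$1-(1-b/M)^M\le b-\tbinom M2(b/M)^2+\tbinom M3(b/M)^3\le b-b^2/6.$$
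Hence $b_j\le6/(j+6)$.

**Lemma 6.** Condition on any history before a call $\mathrm{Play}(j,U,s)$, and let $H$ be the total number of holes in $U$ when the call starts. The call creates at most $b_jH+jD|U|/M$ tokens in expectation.

*Proof.* The case $j=0$ is immediate. For $j\ge1$, let $X_r$ be the number of tokens created in the first $r$ rounds, and put $\Lambda=D|U|/M$.

Tokens leave $U$ only over the last links of its $|U|/w_j$ blocks. So at most $(|U|/w_j)\,c\tau\,(w_j/M)\le\Lambda$ tokens leave during the call. When round $r$ starts, $U$ therefore has at most $H+\Lambda-X_r$ holes.

Each node of $U$ belongs to $U_r$ with probability $1/M$, independently of the past, and $|U_r|=|U|/M$. By induction,
$$\mathbb EX_{r+1}\le\mathbb EX_r+\frac{b_{j-1}}M\,(H+\Lambda-\mathbb EX_r)+\frac{(j-1)\Lambda}M.$$
Solving from $X_0=0$ gives $\mathbb EX_M\le b_j(H+\Lambda)+(j-1)\Lambda\le b_jH+j\Lambda$. ∎

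**Proof of Theorem 3.** Lemma 6 gives
$$\mathbb E[\mathrm{ALG}]\le Dw_k(b_k+k/M)\le7Dw_k/k.$$
Lemma 4 with $\eta=0$ gives $\mathrm{OPT}\ge Bw_k/48$. The ratio is at least $kB/(336D)$, and $k=\Theta(\log n/\log\log n)$. ∎

## 6. A matching centralized algorithm for one destination

Let $\lambda$ be the least odd integer that is at least $\max(3,\sqrt{\log_2n})$. In this section put
$$\theta_s=3s+1,\qquad j=\lceil\log_\lambda n\rceil,\qquad H=\theta_{\lambda+2j}+1,\qquad \ell=2H.$$
Then $\ell=O(\log n/\log\log n)$.

Put $u=\lfloor B/2\rfloor$ and $\tau=\lceil u/c\rceil$. Divide the line into **blocks** of $\ell$ nodes and time into **rounds** of $6\ell\tau$ steps. A **cell** is a pair (block, round).

### Admission

Admit a packet if and only if, counting it, every $2L\times2L$ square of cells ($L\ge1$) contains at most $uL$ admitted packets. We will deliver every admitted packet.

Each rejected packet lies in some $2L\times2L$ square that contains $uL$ admitted packets. From these finitely many squares, choose a disjoint family greedily, in order of decreasing size. The concentric triples of the chosen squares cover all rejected packets.

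Such a triple spans $6L\ell$ nodes and $36L\ell\tau$ steps. A packet injected there and eventually delivered either crosses the last link of this range during these steps, or is still in the range afterwards. So any schedule delivers at most
$$36L\ell\tau c+6L\ell(B+c)=O(\ell)\cdot uL$$
of these packets. Summing over the chosen squares shows that OPT is at most $O(\ell)$ times the number of admitted packets.

### Balancing

Measure loads in units of $u$ packets. At the start of each round, compute new loads in three stages.

1. **Add** the packets admitted in the previous round to the loads $\rho_i$ of their blocks.
2. Perform $\lambda$ **balancing steps**. In each step, simultaneously for all $i$, block $i$ passes one unit to block $i+1$ if and only if some odd $s\ge\lambda$ satisfies
$$\lfloor\rho_{i+1}/3\rfloor\le s\le\lfloor\rho_i/3\rfloor.$$
3. Shift all loads one block forward. **Delete** those at or beyond the destination's block; these packets are delivered in this round.

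Extend the blocks in both directions, and the rounds into the past, with zero loads. We index loads by **sites**, which move forward one block per round, so that the shift becomes invisible. The admission rule gives two facts.

- **(F1)** In $T$ consecutive rounds, at most $a+T$ units are added to any $a$ consecutive sites. These additions come from a rectangle of $(a+T)\times T$ cells.
- **(F2)** The total load at the end of a round is at most $n$. Every packet advances in each round, so all of this load was admitted in the last $n$ rounds.

**Lemma 7.** Let $s\ge\lambda$ be odd and let $T\ge1$ be an integer. Suppose that at the end of some round an interval $I$ of sites has load greater than $\theta_{s+2}|I|+T$. Then, $T$ rounds earlier, some interval $I'$ had load greater than $\theta_s|I'|+\lambda T$.

*Proof.* Put $\alpha=\theta_{s+1}$, $\beta=\theta_s$ and $I=(y_0,z_0]$. Run the process backwards for $T$ rounds, maintaining an interval $(y,z]$ that is initially $I$. Before undoing each balancing step, make the following unit moves for as long as one is possible:

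- decrease $y$ if $\rho_y\ge\alpha+1$, or increase $y$ if $\rho_{y+1}\le\alpha$;
- increase $z$ if $\rho_{z+1}\ge\beta+1$, or decrease $z$ if $\rho_z\le\beta$.

A balancing step changes each load by at most $1$. So when no move is possible, the loads before that step satisfied
$$\lfloor\rho_y/3\rfloor\le s+1\le\lfloor\rho_{y+1}/3\rfloor,\qquad\lfloor\rho_{z+1}/3\rfloor\le s\le\lfloor\rho_z/3\rfloor.$$
Since $s$ is odd, site $y$ passed nothing in that step and site $z$ passed one unit.

Let $N$ count the balancing steps undone. Call $(y,z_0]$ the first interval and $(y,z]$ the second. For $m=1,2$, let $e_m$ count the moves that enlarged the $m$-th interval. Let $A_m$ be the total of the undone additions that fell in it at the time. Put
$$R_m=|I|+e_m+T-A_m.$$
The sites that have ever belonged to the $m$-th interval form an interval of at most $|I|+e_m$ sites. So $R_m\ge0$ by (F1).

We maintain two invariants:
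$$\rho(y,z_0]>\alpha(z_0-y)+R_1,$$
$$\rho(y,z]>\alpha(z_0-y)+\beta(z-z_0)+N+R_2.$$
They hold initially because $\theta_{s+2}\ge\alpha+1$. Each operation preserves them:

- A move does so by the choice of its threshold.
- Undoing an addition lowers both sides equally.
- Undoing a deletion only raises loads.
- Undoing a balancing step does not lower $\rho(y,z_0]$, and raises $\rho(y,z]$ by one.

The first invariant excludes $y=z_0$, so $y<z_0$ throughout. The second then gives $\rho(y,z]>\beta(z-y)+N$, which excludes $y=z$. Each batch of moves terminates, since within it each endpoint moves monotonically and only finitely many loads are positive. At the end $N=\lambda T$, and we take $I'=(y,z]$. ∎

Suppose some site had load greater than $H$ at the end of a round. Applying Lemma 7 successively with $T=1,\lambda,\dots,\lambda^{j-1}$ would give an interval of load greater than $\lambda^j\ge n$, contradicting (F2). So every block ends every round with at most $Hu$ packets.

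### Moving the packets

A block that passes anything during a round has load at least $3\lambda$ at that moment. It therefore had load at least $2\lambda$ before balancing, and it passes at most $\lambda$ units in total. So the new loads can be realized by moving each packet forward by one or two blocks.

Split each buffer into two parts of $u$ slots. The first part holds newly admitted packets until they leave in the next round. This suffices by the admission rule with $L=1$.

The second part holds all other packets. They rest at even nodes after even rounds and at odd nodes after odd rounds. Each block thus has $Hu$ empty slots for the packets that arrive during a round.

Block $i$ must send at most $(H+1)u\le\ell u$ packets. At least $3\ell\tau$ consecutive columns traverse blocks $i,i+1,i+2$ within the round. Block $i$ uses those congruent to $i$ modulo $3$, which can carry $\ell\tau c\ge\ell u$ packets. Each packet travels nonstop to its assigned slot or to the destination.

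A link is used by at most three consecutive sending blocks, and these use different residues. So all capacities are respected, and every admitted packet is delivered. This proves Theorem 4. ∎

## References

1. W. Aiello, E. Kushilevitz, R. Ostrovsky, A. Rosén. Dynamic routing on networks with fixed-size buffers. SODA 2003.
2. S. Angelov, S. Khanna, K. Kunal. The network as a storage device: dynamic routing with bounded buffers. *Algorithmica* 55, 2009.
3. B. Awerbuch, Y. Bartal, A. Fiat, A. Rosén. Competitive non-preemptive call control. SODA 1994.
4. Y. Azar, R. Zachut. Packet routing and information gathering in lines, rings and trees. ESA 2005.
5. J. Boyar, L. M. Favrholdt, S. Kamali, K. S. Larsen. Online interval scheduling with predictions. arXiv:2302.13701, version of January 2025.
6. S. Dobrev, M. Lafond, L. Narayanan, J. Opatrny. Optimal local buffer management for information gathering with adversarial traffic. SPAA 2017.
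7. G. Even, M. Medina. Online packet-routing in grids with bounded buffers. arXiv:1407.4498.
8. G. Even, M. Medina, B. Patt-Shamir. Better online deterministic packet routing on grids. SPAA 2015; arXiv:1501.06140.
9. G. Even, M. Medina, A. Rosén. A constant approximation algorithm for scheduling packets on line networks. ESA 2016; arXiv:1602.06174.
10. U. Faigle, W. M. Nawijn. Note on scheduling intervals on-line. *Discrete Applied Mathematics* 58, 1995.
11. C. Lenzen, T. Locher, R. Wattenhofer. Tight bounds for clock synchronization. *Journal of the ACM* 57, 2010.
12. A. Miller, B. Patt-Shamir, W. Rosenbaum. With great speed come small buffers: space-bandwidth tradeoffs for routing. arXiv:1902.08069.
13. B. Patt-Shamir, W. Rosenbaum. The space requirement of local forwarding on acyclic networks. PODC 2017.
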